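\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Shy Couplings of Reflected Brownian Motions in Smooth Contractible Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge3$ we construct a bounded domain of $\R^d$ with $C^\infty$ boundary, whose closure is diffeomorphic to a ball, and a Markovian coupling of reflected Brownian motions in it under which the distance between the particles stays above a positive constant forever. This disproves the conjecture of Bramson, Burdzy and Kendall \cite{BBK} that bounded contractible domains carry no shy co-adapted couplings. By their theorem on planar domains, the range of dimensions is optimal.

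The domain is a thin spherical shell pierced by one small hole. The coupling switches among several ways of keeping the particles apart, arranged so that the boundary never works against all of them at once.

As a refinement, we show that a cap of the sphere $S^n$, $n\ge2$, carries a shy co-adapted coupling if and only if it is strictly larger than a hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

In the stochastic version of Rado's \emph{Lion and Man problem} (\cite{Littlewood}, \cite{PP}), a Lion $X_t$ and a Man $Y_t$ both perform Brownian motion, and the only freedom lies in how the two motions are coupled. As in Rado's original game, we place them in a bounded arena $D\subset\R^d$. They are reflected at its wall, and neither of them sees the future.

\begin{problem}[Shy Coupling]\label{p:1}
In which arenas can the Man keep his distance?

That is, for which $D$ are there $\epsilon>0$ and a co-adapted coupling of reflected Brownian motions such that, with positive probability, $|X_t-Y_t|\ge\epsilon$ for all $t\ge0$?
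\end{problem}

Such couplings were named \emph{shy} by Benjamini, Burdzy and Chen \cite{BBC}. The basic example is $Y_t=-X_t$ in an annulus.

When there is no wall, shy couplings are plentiful. Pascu and Popescu \cite{PP}, confirming a suggestion of Kendall \cite{Kendall}, constructed them on a class of complete manifolds which contains all closed manifolds of dimension at least two. Couplings with deterministic distance are studied further in \cite{PP2} and \cite{CJK}.

A wall changes the picture, because it can push one particle toward the other. Shy couplings were ruled out for smooth strictly convex planar domains in \cite{BBC}, and for wider classes of convex domains in \cite{Kendall}. Bramson, Burdzy and Kendall ruled them out, under mild boundary regularity, for $\mathrm{CAT}(0)$ domains \cite{BBK} and for domains in which all loops can be shortened at a uniform rate, such as star-shaped ones \cite{BBK2}. In particular, no bounded simply connected planar domain with $C^2$ boundary carries a shy co-adapted coupling \cite[Theorem 2]{BBK}. In the last section of \cite{BBK} they proposed that topology is an obstruction in every dimension.

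\begin{conjecture}[Bramson, Burdzy and Kendall]\label{c:1}
A bounded contractible domain of $\R^d$ carries no shy co-adapted coupling of reflected Brownian motions.
\end{conjecture}

We show that this is false for every $d\ge3$, even for smooth balls and Markovian couplings, and even if the particles are required to stay apart with probability one.

The paper is organized as follows. Section~\ref{s:p} fixes the terminology and reduces the problem to a local one. Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}. In Section~\ref{s:ref} we comment on the construction and determine which spherical caps carry shy couplings. Section~\ref{s:app} returns to the Lion and the Man.

Let us describe the idea. As in \cite{PP}, we choose the coupling so that a function of $(X_t,Y_t)$ has no martingale part and has a drift of the right sign, and then we patch local constructions together. The drift comes from the \emph{perverse coupling} of \cite{Kendall}, which reverses the transversal noise. In place of the distance, however, we use a whole family of functions, all negative on the diagonal, and we only keep the \emph{largest} of them non-negative.

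The mechanism is easiest to see in the plane, with a tiny round hole at the origin. Consider the three functions $|y-Ux|^2$, where $U$ is the rotation by $0$ or $\pm2\pi/3$. Suppose that $y$ lies on the hole and $x$ is much farther out. The largest function corresponds to a point $Ux$ lying behind the hole as seen from $y$, so the push of the wall increases it.

Two further steps turn this into a smooth Euclidean example. First, we deform functions of this kind by a Hamilton--Jacobi equation, so that in a pierced slab the floor and the roof also push in a strictly favorable direction. The slab can then be bent into a spherical shell. Second, we build another family of functions, adapted to the round shell, which takes over away from the hole.

\section{Preliminaries}\label{s:p}

By $M$ we mean a compact connected Riemannian manifold with smooth boundary and inward unit normal $\nu$, for instance the closure of a smooth bounded domain. Reflected Brownian motion on $M$ is the diffusion generated by $\frac12\Delta$ with the Neumann condition. Its semigroup $P_t$ is Feller, and its law depends continuously on the starting point.

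A continuous process $Z_t=(X_t,Y_t)$, adapted to a filtration $(\mathcal F_t)$, is a \emph{co-adapted coupling} if
\begin{equation}\label{e:coad}
\E[f(X_{s+t})\mid\mathcal F_s]=P_tf(X_s),\qquad \E[f(Y_{s+t})\mid\mathcal F_s]=P_tf(Y_s)
\end{equation}
for all $f\in C(M)$ and $s,t\ge0$. A \emph{Markovian coupling} is a family of co-adapted couplings, indexed by the starting point, under which $Z$ is a time-homogeneous Markov process.

The next term is borrowed from control theory \cite{AD}.

\begin{definition}
A non-empty compact set $S\subset M\times M$ is \emph{viable} if from each of its points there starts a co-adapted coupling for which $\sigma=\inf\{t:Z_t\notin S\}$ is almost surely positive.
\end{definition}

We use Krylov's selection theorem \cite{Krylov} in the form given in \cite[Section 3.2]{CK}. Suppose that each point $z$ of a Polish space is assigned, measurably, a non-empty compact convex set of laws of continuous paths starting at $z$. Suppose also that this family is stable under conditioning on the past and under concatenation, both at deterministic times. Then one law can be selected for each $z$, measurably, so as to form a Markov family.

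\begin{lemma}\label{l:viable}
\begin{enumerate}
\item If $S$ is viable, there is a Markovian coupling with state space $S$.
\item If $M$ carries a shy co-adapted coupling, there is a viable set disjoint from the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\CC(z)$ be the set of laws of co-adapted couplings starting at $z$, and let $\CC=\bigcup_z\CC(z)$. The set $\CC$ is tight because its marginals are. It is closed because \eqref{e:coad} can be tested against bounded continuous functionals of the past. Hence it is compact. Each $\CC(z)$ is convex. Condition \eqref{e:coad} says that $P_{u-t}f(X_t)$ and $P_{u-t}f(Y_t)$, $0\le t\le u$, are martingales, so it is preserved by conditioning on the past and by concatenation at stopping times.

(1) As $S$ is closed, $\sigma$ is upper semicontinuous on path space. So for $z\in S$ the quantity $\E[e^{-\sigma}]$ attains a minimum $v(z)$ on $\CC(z)$, and $v(z)<1$. The function $v$ is lower semicontinuous, so the minimizers form a Borel set with compact sections, and we can choose minimizers $\p_z$ measurably. Run $\p_z$ until $\sigma$, and continue from $Z_\sigma\in S$ with $\p_{Z_\sigma}$. This gives
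\[
\E_z[e^{-\sigma}]=v(z)\le \E_z[e^{-\sigma}v(Z_\sigma);\,\sigma<\infty].
\]
Since $v<1$, it follows that $\sigma=\infty$ almost surely. Thus the sets $\{\p\in\CC(z):\p(\sigma=\infty)=1\}$, $z\in S$, are non-empty. They are convex, have a compact graph, and are stable under conditioning and concatenation. Krylov's theorem applies.

(2) Let $\Gamma$ be the closed set of paths along which the distance is always at least $\epsilon$, and let $\p\in\CC$ satisfy $\p(\Gamma)>0$. On $\Gamma$ we have $\p(\Gamma\mid\mathcal F_k)\to1$ almost surely. Conditioning therefore produces elements of $\CC$ which give $\Gamma$ probability arbitrarily close to $1$, and by compactness some element gives it probability $1$. Let $S$ be the compact set of starting points of all such elements. Conditioning at rational times shows that they never leave $S$.
\end{proof}

We record one formula from calculus. If $F(z)=\min_\alpha f(z,\alpha)$ over a compact interval or a circle, and the minimizer is unique, interior and non-degenerate, then $F$ is smooth nearby and, at the minimizer,
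\begin{equation}\label{e:env}
\nabla F=\nabla f,\qquad \Hess F(V,V)=\Hess f(V,V)-\frac{(V\partial_\alpha f)^2}{\partial_\alpha^2f}.
\end{equation}

Finally, $\theta(u,v)$ denotes the geodesic distance on the unit sphere $S^n$. Let $u\ne\pm v$ and $N=\mathrm{span}(u,v)^\perp$. For tangent vectors $p$ at $u$ and $q$ at $v$, with projections $p^N,q^N$ on $N$, differentiating $\cos\theta=\la u,v\ra$ gives the Hessian and the mixed second derivative:
\begin{equation}\label{e:sph}
\Hess\theta\big((p,q),(p,q)\big)=\frac{\cos\theta\,(|p^N|^2+|q^N|^2)-2\la p^N,q^N\ra}{\sin\theta},\qquad
\theta_{uv}(p,q)=-\frac{\la p^N,q^N\ra}{\sin\theta}.
\end{equation}

\section{Shy Couplings in Smooth Contractible Domains}\label{s:main}

The main result is the following.

\begin{theorem}\label{t:main}
For every $d\ge3$ there are a bounded domain $D\subset\R^d$ with $C^\infty$ boundary and with closure diffeomorphic to the closed ball, a number $\epsilon>0$, and a Markovian coupling of reflected Brownian motions $X_t,Y_t$ in $\overline D$, with the following properties.
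\begin{enumerate}
\item For a non-empty open set of starting pairs, almost surely $|X_t-Y_t|\ge\epsilon$ for all $t\ge0$.
\item For any two distinct starting points, almost surely $\inf_{t\ge0}|X_t-Y_t|>0$.
\end{enumerate}
\end{theorem}

In view of Lemma~\ref{l:viable}, the task is to find a viable set which misses the diagonal. We first describe the domain and the equation of the coupling. We then construct one part of the set near the hole and another on the shell, and check that the two parts fit together.

\subsection{The pierced shell}

Put $n=d-1\ge2$. Write $x=(x',x_*)\in\R^n\times\R$ and $e=(0,1)$. Let $a\in(0,1/8)$ be the constant of Lemma~\ref{l:F} below. Fix an open convex set $\Omega\subset\R^2$ with $C^\infty$ boundary such that
\[
\big((a,\infty)\times[-\tfrac12,\tfrac12]\big)\cup\big([2a,\infty)\times(-1,1)\big)\subset\Omega\subset(a,\infty)\times(-1,1).
\]
This is a half-strip with rounded corners. The set $D_\infty=\{x:(|x'|,x_*)\in\Omega\}$ is a slab with a smooth hole. Its inward normal has the form
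\begin{equation}\label{e:normal}
\nu=\Big(\nu_1\frac{x'}{|x'|},\nu_2\Big),\qquad \nu_1\ge0,\qquad \nu_1=0\text{ unless }a\le|x'|\le2a,\qquad -\nu_2x_*\ge\tfrac12|\nu_2|.
\end{equation}

For large $R$, let $r_x=|x+Re|$ and $\hat x=(x+Re)/r_x$ be polar coordinates about $-Re$, and set
\[
D_R=\{x:\ (R\,\theta(\hat x,e),\,r_x-R)\in\Omega\}.
\]
Our domain is $D=D_R$ with $R$ large. It has $C^\infty$ boundary, and outside the ball $\{|x|\le3/2\}$ its closure coincides with the shell
\[
\Sigma=\{x:R-1\le r_x\le R+1\}.
\]
The map $(v,t)\mapsto -Re+(R+t)\exp_{-e}(v/R)$ is a diffeomorphism from the smooth convex body $\{(v,t):(\pi R-|v|,t)\in\overline\Omega\}$ onto $\overline{D_R}$. Hence $\overline{D_R}$ is diffeomorphic to the closed ball.

As $R\to\infty$, on bounded sets $\partial D_R$ converges to $\partial D_\infty$ in $C^1$, and uniformly
\begin{equation}\label{e:flat}
R\,\theta(\hat x,\hat y)=|x'-y'|+o(1),\qquad R|\hat x'|=|x'|+o(1),\qquad r_x-R=x_*+o(1).
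\end{equation}

Let $\mathcal P$ be the compact set of oriented $2$-planes $\Pi\subset\R^n$. For $n=2$ it has two elements. Given $\Pi$, we write $U_\alpha=e^{\alpha K}$ for the rotation by the angle $\alpha$ in $\Pi$ which fixes the orthogonal complement of $\Pi$ in $\R^d$.

\subsection{The coupling SDE}

Let $J(x,y)$ be an orthogonal matrix depending smoothly on $(x,y)$ near a point $z$, and consider
\begin{equation}\label{e:sde}
dX_t=dB_t+\nu(X_t)\,dL^X_t,\qquad dY_t=J(X_t,Y_t)\,dB_t+\nu(Y_t)\,dL^Y_t,\qquad Z_0=z,
\end{equation}
where $L^X,L^Y$ are the boundary local times. On a manifold, $J$ is an isometry $T_xM\to T_yM$, and \eqref{e:sde} is read as an It\^o equation in a local orthonormal frame $(e_k)$. In boundary normal coordinates each reflection is given by the Skorokhod map of a half-space, which is Lipschitz. So the system has a solution up to the exit time from a small neighborhood of $z$. Letting the particles run independently afterwards, we obtain a co-adapted coupling. Before the exit time, It\^o's formula gives
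\begin{equation}\label{e:ito}
d\Phi(Z_t)=\la\nabla_x\Phi+J^{-1}\nabla_y\Phi,dB_t\ra+\tfrac12\LL_J\Phi\,dt+\la\nabla_x\Phi,\nu\ra\,dL_t^X+\la\nabla_y\Phi,\nu\ra\,dL_t^Y,
\end{equation}
where
\[
\LL_J\Phi=\sum_k\Hess\Phi\big((e_k,Je_k),(e_k,Je_k)\big).
\]

\begin{definition}
A function $\Phi$ is \emph{admissible} at $z$ if near $z$ it is smooth and satisfies $|\nabla_x\Phi|=|\nabla_y\Phi|>0$, and if at $z$ there is an isometry $J$ with $J\nabla_x\Phi=-\nabla_y\Phi$ and $\LL_J\Phi>0$.
\end{definition}

For two nearby non-zero vectors of equal length, the rotation in their plane which takes one to the other is close to the identity and depends smoothly on them. Correcting $J$ by this rotation has two consequences. First, $J$ extends smoothly to a neighborhood of $z$ with the same properties. Second, admissibility on a compact set survives any $C^2$-small perturbation of $\Phi$ which preserves the identity $|\nabla_x\Phi|=|\nabla_y\Phi|$. The first fact and \eqref{e:ito} give the following.

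\begin{lemma}\label{l:barrier}
Let $\Phi$ be admissible at $z=(x,y)$, and assume that at $z$
\begin{equation}\label{e:push}
\la\nabla_x\Phi,\nu(x)\ra>0\ \text{ if }x\in\partial M,\qquad \la\nabla_y\Phi,\nu(y)\ra>0\ \text{ if }y\in\partial M.
\end{equation}
Then there is a co-adapted coupling from $z$ along which $\Phi$ is non-decreasing up to a positive stopping time.
\end{lemma}

\subsection{Local construction near the hole}

Identify $\Pi\in\mathcal P$ with $\mathbb C$, and let $x_\Pi,y_\Pi$ be the projections of $x,y$ on it. Put $\zeta=\overline{x_\Pi}\,y_\Pi$ and $w=e^{i\pi/3}$. We define functions $F_j$ on $\R^d\times\R^d$, for $j\in\mathcal P\cup\{0\}$, by
\[
F_\Pi=\tfrac12|x'-y'|^2+\re\zeta-|\zeta-w|-\tfrac34,\qquad F_0=\tfrac12|x'-y'|^2-\tfrac74 .
\]
They do not depend on $x_*,y_*$. Exchanging $x$ and $y$ amounts to reversing the orientation of $\Pi$.

\begin{lemma}\label{l:F}
\begin{enumerate}
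\item If $F_j\ge-1/8$ for some $j$, then $|x'-y'|\ge1/2$. If $|x'-y'|\ge2$, then $F_0\ge1/4$.
\item $F_j$ is admissible wherever $|F_j|<1/4$.
\item There is $a\in(0,1/8)$ such that, wherever $F_j=\max_lF_l=0$,
\[
\la\nabla_xF_j,x'\ra>0\ \text{ if }0<|x'|\le2a,\qquad \la\nabla_yF_j,y'\ra>0\ \text{ if }0<|y'|\le2a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\R^n$ and drop the primes. The matrices $J$ below are extended to $\R^d$ by $Je=e$.

(1) Since $\re\zeta-|\zeta-w|\le\re w=1/2$, we have $F_j\le\frac12|x-y|^2-\frac14$ for all $j$. The second claim is immediate.

(2) For $\xi\ne0$ let $H_\xi=2\xi\xi^T/|\xi|^2-I$. For $F_0$ take $J=H_{y-x}$, which gives $\LL_JF_0=4(n-1)>0$.

For $F_\Pi$ we use the representation
\[
F_\Pi=\min_\alpha f,\qquad f=\tfrac12|y-U_\alpha x|^2+\re(e^{-i\alpha}w)-\tfrac34 ,
\]
which holds because the part of $f$ that depends on $\alpha$ is $-\re(e^{-i\alpha}(\zeta-w))$. If $\zeta=w$, then $F_\Pi\ge\frac12(|x_\Pi|^2+|y_\Pi|^2)-\frac34\ge\frac14$. Thus $\kappa=|\zeta-w|$ is positive in our region. The minimizer is given by $e^{i\alpha}=(\zeta-w)/\kappa$, and there $\partial^2_\alpha f=\kappa$. At the minimizer write
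\[
u=U_\alpha x,\qquad \xi=y-u,\qquad e^{-i\alpha}w=p+iq,\qquad m=F_\Pi+\tfrac34=\tfrac12|\xi|^2+p.
\]
Then $p^2+q^2=1$ and $|m|<1$. From $e^{-i\alpha}\zeta=\kappa+p+iq$ we read off
\[
\la u_\Pi,y_\Pi\ra=\kappa+p,\qquad \la Ku,\xi\ra=\la Ku,y\ra=q.
\]
If $\xi=0$, then $q=0$ and $|m|=|p|=1$, which is excluded. So the gradients $\nabla_yF_\Pi=\xi$ and $\nabla_xF_\Pi=-U_\alpha^{-1}\xi$ have the same positive length, and $J=H_\xi U_\alpha$ satisfies $J\nabla_xF_\Pi=-\nabla_yF_\Pi$.

With $\alpha$ frozen, $\LL_Jf=4(n-1)$. Up to a function of $\alpha$ alone, $\partial_\alpha f$ equals $-\la y,Ku\ra$. Its derivative in the direction $(U_\alpha^{-1}b,H_\xi b)$ is $\la b,V\ra$, where $V=Ky-H_\xi Ku$. Since $\la Ky,\xi\ra=\la Ku,\xi\ra=q$, the vector $V$ is the projection of $K(y+u)$ on $\xi^\perp$. Therefore
\[
|V|^2=|y_\Pi+u_\Pi|^2-\frac{4q^2}{|\xi|^2}\le|\xi|^2+4(\kappa+p)-\frac{4(1-p^2)}{|\xi|^2}=4\kappa-\frac{4(1-m^2)}{|\xi|^2}<4\kappa.
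\]
By \eqref{e:env}, $\LL_JF_\Pi=4(n-1)-|V|^2/\kappa>4(n-2)\ge0$.

(3) By symmetry we only treat $y$. From $F_0\le0$ we get $|x|\le3$. Uniformly in such $x$ and in $l$, as $y\to0$,
\[
F_l=\tfrac12|x|^2-\tfrac74+\ell_l+O(|y|^2),\qquad \la\nabla_yF_l,y\ra=\ell_l+O(|y|^2),
\]
where $\ell_0=-\la x,y\ra$ and $\ell_\Pi=-\la x,y\ra+\re\zeta+\re(\overline w\zeta)$ are linear in $y$. In particular, $F_j=0$ forces $|x|\ge1$ when $y$ is small. Choose $\Pi$ containing $x$ and $y$, oriented so that $\zeta=|x||y|e^{i\varphi}$ with $\varphi\in[0,\pi]$. Then
\[
\max(\ell_0,\ell_\Pi)=|x||y|\max\big(-\cos\varphi,\ \cos(\varphi-\pi/3)\big)\ge\tfrac12|y|.
\]
Since $F_j$ is maximal, $\la\nabla_yF_j,y\ra\ge\frac12|y|-O(|y|^2)$. This is positive for small $y\ne0$.
\end{proof}

The floor and the roof of the slab have no effect on $F_j$, so once the slab is bent they may push in the wrong direction. The next lemma repairs this. Write $\rho=\max(|x|,|y|)$, and fix $\Lambda\ge20$ so large that
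\begin{equation}\label{e:Lambda}
\max\big(\tfrac14,\ \tfrac12\Lambda\sin\alpha\big)\ge20\sqrt\alpha+\tfrac18\qquad\text{for all }\alpha\in[0,1].
\end{equation}

\begin{lemma}\label{l:Phi}
There are functions $\Phi_j$ on $\{\rho\le\Lambda+1\}$, jointly continuous in $(j,x,y)$ and equal to $F_j$ wherever $|F_j|\ge1/8$, such that the following holds for all large $R$. If $\rho(z)\le\Lambda$ and $\Phi_j(z)=\max_l\Phi_l(z)=0$, then $\Phi_j$ is admissible at $z$ and satisfies \eqref{e:push} for $M=\overline{D_R}$.
\end{lemma}

\begin{proof}
Consider the sum of the squared angular momenta,
\[
\mathcal H(x,y,\xi,\eta)=|x|^2|\xi|^2-\la x,\xi\ra^2+|y|^2|\eta|^2-\la y,\eta\ra^2,\qquad x,y,\xi,\eta\in\R^d,
\]
and the Hamilton--Jacobi equation
\[
\partial_sF_j^s+\mathcal H(x,y,\nabla_xF^s_j,\nabla_yF^s_j)=0,\qquad F_j^0=F_j.
\]
For small $s$, the method of characteristics gives a smooth solution near the compact set $\{|F_j|\le1/8,\ \rho\le\Lambda+1\}$. The group $O(n)$ preserves $\mathcal H$ and permutes the $F_\Pi$ transitively, so everything is uniform and continuous in $j$. Along a characteristic, $\xi=\nabla_xF_j^s$ satisfies $\dot\xi=-2(|\xi|^2x-\la x,\xi\ra\xi)$, which is orthogonal to $\xi$. Thus $|\xi|$ is conserved, and so is $|\eta|$. It follows that
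\[
|\nabla_xF_j^s|=|\nabla_yF_j^s|.
\]
Moreover $F_j^s=F_j-s\mathcal H(x,y,\nabla_xF_j,\nabla_yF_j)+O(s^2)$ in $C^2$. Hence $F_j^s$ is admissible on our compact set for small $s$. Since $F_j$ does not depend on $x_*$, we also get
\begin{equation}\label{e:vert}
\partial_{x_*}F_j^s=-2s\,x_*|\nabla_xF_j|^2+O(s^2).
\end{equation}

Let $\chi$ be a smooth cutoff supported in $(-\frac18,\frac18)$ and equal to $1$ near $0$, and set $\Phi_j=F_j+\chi(F_j)(F_j^s-F_j)$. Consider the compact sets
\[
\mathcal A_s=\{(j,z):\ \rho(z)\le\Lambda,\ \Phi_j(z)=\max_l\Phi_l(z)=0\}.
\]
For small $s>0$, the set $\mathcal A_s$ lies in any prescribed neighborhood of $\mathcal A_0$. In particular $\Phi_j=F_j^s$ near $\mathcal A_s$, which gives admissibility. By Lemma~\ref{l:F} and compactness there is $c>0$, independent of small $s$, such that on $\mathcal A_s$
\[
|\nabla_xF_j|^2\ge c,\qquad\text{and}\qquad \la\nabla_x\Phi_j,x'/|x'|\ra\ge c\ \text{ if }a\le|x'|\le2a.
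\]
If in addition $x\in\partial D_\infty$, then \eqref{e:normal} and \eqref{e:vert} give
\[
\la\nabla_x\Phi_j,\nu(x)\ra\ge c\,\nu_1+|\nu_2|\big(cs-O(s^2)\big)>0,
\]
and the same holds for $y$. Fix such an $s$. The set $\mathcal A_s$ is compact and does not depend on $R$. So these strict inequalities persist when $\partial D_\infty$ is replaced by $\partial D_R$ with $R$ large.
\end{proof}

\subsection{The construction on the shell}

For $\alpha\in[0,1]$ and $r\in[R-1,R+1]$, set
\[
\tau(\alpha)=\frac{20}R\sqrt{\alpha(1-\alpha)},\qquad g(r)=\int_{R-1}^r\sqrt{(R-2)^{-2}-t^{-2}}\,dt .
\]
Then
\begin{equation}\label{e:taug}
\tau\le\tau(\tfrac12)=10/R,\qquad -\tau''\ge40/R,\qquad g=O(R^{-3/2}).
\end{equation}
For $\Pi\in\mathcal P$ and $x,y\in\Sigma$, define
\[
\theta_\alpha=\theta(U_\alpha\hat x,\hat y),\qquad \Theta_\Pi=\min_{0\le\alpha\le1}\big(\theta_\alpha-\tau(\alpha)\big),\qquad G_\Pi=\Theta_\Pi-|g(r_x)-g(r_y)|.
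\]
The function $G=\max_\Pi G_\Pi$ is continuous and symmetric in $x,y$. We first locate the set $\{G\ge0\}$.

\begin{lemma}\label{l:where}
For all large $R$ and all $x,y\in\Sigma$ the following hold.
\begin{enumerate}
\item $G(x,x)<0$.
\item If $\rho=\Lambda$ and $|x'-y'|\ge1/2$, then $G>0$.
\item If $G=0$ and $\min(|x|,|y|)\le2$, then $\rho<\Lambda$ and $|x'-y'|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x=y$ and small $\alpha>0$ we have $\theta_\alpha\le\alpha<\tau(\alpha)$.

(2) Say $|y|=\Lambda$. By \eqref{e:flat}, $R\theta_0\ge1/4$ and $R|\hat y'|\ge\Lambda/2$. Choose $\Pi$ containing $x',y'$, oriented so that the angle from $y'$ to $x'$ is $\varphi\in[0,\pi]$ (take $\varphi=0$ if $x'=0$). The angle from $y'$ to $U_\alpha x'$ is then $\varphi+\alpha$. If $\varphi\le\pi/2$, then $\theta_\alpha\ge\theta_0$ and $\theta_\alpha\ge|U_\alpha\hat x'-\hat y'|\ge|\hat y'|\sin\alpha$. If $\varphi>\pi/2$, then $\cos(\varphi+\alpha)<0$, so $\theta_\alpha\ge|\hat y'|$. In both cases \eqref{e:Lambda} gives $R\,\Theta_\Pi\ge1/8$, and then $G_\Pi>0$ by \eqref{e:taug}.

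(3) Say $|y|\le2$, so that $R\,\theta(\hat y,e)\le3$. All the rotations $U_\alpha$ fix $e$. If $|x|\ge\Lambda$, then $R\,\theta(\hat x,e)\ge|x|-1$, so $R\theta_\alpha\ge\Lambda-4\ge16$ for all $\alpha$, and $G>0$. If $|x|<\Lambda$ and $|x'-y'|<2$, then $R\,\theta(\hat x,e)\le5$ by \eqref{e:flat}, so $R\theta_{1/2}\le8$ for all $\Pi$, and $G<0$.
\end{proof}

\begin{lemma}\label{l:shell}
Let $R$ be large, and let $G_\Pi(z)=0$. Then there is a co-adapted coupling of reflected Brownian motions in $\Sigma$, starting at $z$, along which $G_\Pi\ge0$ up to a positive stopping time.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_\Pi$. At $z$ we have $0\le\Theta\le1/R$ by \eqref{e:taug}.

\emph{Smoothness.} Let $\psi(\alpha)=\theta_\alpha-\tau(\alpha)-\Theta\ge0$. The function $\theta_\alpha$ is $1$-Lipschitz in $\alpha$, while $\tau'$ is infinite at $0$ and $1$. So the zeros of $\psi$ lie in $(0,1)$. At a zero, $\theta_\alpha\le11/R$. Hence $0<\tau(\alpha)\le\theta_\alpha<\pi/2$ on $(0,1)$, and $\psi$ is smooth there.

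Put $u=U_\alpha\hat x$, $v=\hat y$ and $\theta=\theta_\alpha$. Let $k_u,k_v$ be the projections of $Ku,Kv$ on $N=\mathrm{span}(u,v)^\perp$. Since $K$ has norm one,
\begin{equation}\label{e:k}
|k_u|,|k_v|\le1,\qquad |k_u-k_v|\le\theta,\qquad |k_v-\cos\theta\,k_u|\le\sin\theta.
\end{equation}
Rotating $u$ forward has the same effect on $\theta$ as rotating $v$ backward. So for a variation $V=(U_\alpha^{-1}p,q)$ of $(\hat x,\hat y)$, formula \eqref{e:sph} gives
\begin{equation}\label{e:mixed}
\partial_\alpha^2\theta_\alpha=\frac{\la k_u,k_v\ra}{\sin\theta},\qquad V\partial_\alpha\theta_\alpha=\frac{\la k_v,p\ra-\la k_u,q\ra}{\sin\theta}.
\end{equation}
As $\la k_u,k_v\ra\ge-\frac14|k_u-k_v|^2$, we get $\partial^2_\alpha\theta_\alpha\ge-\theta_\alpha$. Therefore
\[
\psi''+\psi\ge-\tau''-\tau-\Theta\ge29/R.
\]
At a zero $\alpha_0$ we also have $\psi'(\alpha_0)=0$, so $\psi(\alpha)=\int_{\alpha_0}^\alpha\sin(\alpha-t)(\psi''+\psi)(t)\,dt>0$ for $\alpha\ne\alpha_0$. The minimizer is thus unique and non-degenerate. Consequently $\Theta$ is smooth near $(\hat x,\hat y)$ on $S^n\times S^n$, and both of its partial gradients are unit vectors. From now on, $\alpha$ is the minimizer.

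\emph{The drift of $\Theta$.} Let $J$ be any orthogonal matrix such that
\begin{equation}\label{e:J}
JU_\alpha^{-1}\text{ equals }-I\text{ on }N\text{ and is a rotation on }\mathrm{span}(u,v).
\end{equation}
We claim that $\LL_J\Theta>0$ at $z$, where $\Theta$ is regarded as a function of $(x,y)$.

The map $x\mapsto\hat x$ is harmonic. Hence $\LL_J\Theta$ is the sum of the spherical Hessian of $\Theta$ over the images of the vectors $(e_k,Je_k)$. By \eqref{e:env}, \eqref{e:sph} and \eqref{e:mixed}, only the components in $N$ contribute. We may therefore sum over $(p,q)=(\lambda b,-\mu b)$, where $\lambda=1/r_x$, $\mu=1/r_y$, and $b$ runs through an orthonormal basis of $N$. With $A=(\lambda^2+\mu^2)\cos\theta+2\lambda\mu$ and $c=-\tau''(\alpha)$, this gives
\begin{equation}\label{e:drift}
\sin\theta\;\LL_J\Theta=(n-1)A-\frac{|\lambda k_v+\mu k_u|^2}{\la k_u,k_v\ra+c\sin\theta}.
\end{equation}
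The denominator equals $\psi''\sin\theta>0$. For large $R$ we have $A\ge3\mu^2$ and $|\lambda^2-\mu^2|\le5\mu^2/R$. Using \eqref{e:k} and $\theta\le11/R$,
\begin{align*}
|\lambda k_v+\mu k_u|^2-A\la k_u,k_v\ra
&=\mu^2\big(|k_u-k_v|^2+2(1-\cos\theta)\la k_u,k_v\ra\big)+(\lambda^2-\mu^2)\la k_v,k_v-\cos\theta\,k_u\ra\\
&\le2\mu^2\theta^2+\frac{5\mu^2}R\sin\theta\ \le\ \frac{28\mu^2}R\sin\theta\ <\ Ac\sin\theta .
\end{align*}
The fraction in \eqref{e:drift} is thus smaller than $A$, and the claim follows.

\emph{Case I: $r_x\ne r_y$.} By symmetry assume $r_x<r_y$. Near $z$ we have $G_\Pi=\Theta+g(r_x)-g(r_y)$, and by the choice of $g$,
\[
|\nabla_xG_\Pi|^2=r_x^{-2}+g'(r_x)^2=(R-2)^{-2}=|\nabla_yG_\Pi|^2.
\]
The vectors $U_\alpha\nabla_xG_\Pi$ and $\nabla_yG_\Pi$ lie in $\mathrm{span}(u,v)$. So some $J$ as in \eqref{e:J} satisfies $J\nabla_xG_\Pi=-\nabla_yG_\Pi$. In terms of $t=\sqrt{r^2-(R-2)^2}$, the Laplacian of the radial function $g$ is
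\[
\Delta g=g''+\frac nrg'=\frac1{R-2}\Big(\frac1t+\frac{(n-1)t}{t^2+(R-2)^2}\Big).
\]
Since $t^2=O(R)$, this is decreasing in $r$ for large $R$. Hence
\[
\LL_JG_\Pi=\LL_J\Theta+\Delta g(r_x)-\Delta g(r_y)>0,
\]
and $G_\Pi$ is admissible at $z$. If $x\in\partial\Sigma$, it lies on the inner sphere, and if $y\in\partial\Sigma$, it lies on the outer one. As $g'>0$, condition \eqref{e:push} holds, and Lemma~\ref{l:barrier} applies.

\emph{Case II: $r_x=r_y$.} Near $z$, define $J$ by \eqref{e:J} using the rotation which takes $u$ to $v$, and solve \eqref{e:sde}. Since $J\hat x=\hat y$, the two radii solve the same reflected Bessel equation in $[R-1,R+1]$, driven by the same Brownian motion. So they remain equal, and $G_\Pi(Z_t)=\Theta(Z_t)$. At points with equal radii we have $J\nabla_x\Theta=-\nabla_y\Theta$. The boundary terms for $\Theta$ vanish because $\nu$ is radial. By \eqref{e:ito} and the claim, $\Theta(Z_t)$ increases while $Z_t$ is near $z$.
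\end{proof}

\subsection{Finishing the proof}

Fix $R$ so large that Lemmas~\ref{l:Phi}, \ref{l:where} and \ref{l:shell} hold. Let $D=D_R$ and $\Phi=\max_j\Phi_j$, and define the compact set
\[
S=\{G\ge0\}\cup\{\rho\le\Lambda,\ \Phi\ge0\}\subset\overline D\times\overline D.
\]
If $\Phi_j\ge0$, then $F_j\ge-1/8$, and hence $|x'-y'|\ge1/2$ by Lemma~\ref{l:F}(1). Together with Lemma~\ref{l:where}(1), this shows that $S$ misses the diagonal. Together with Lemma~\ref{l:where}(2), it shows that
\[
S=\{G\ge0\}\cup\{\rho<\Lambda,\ \Phi\ge0\}.
\]

We check that $S$ is viable. Let $z=(x,y)\in S$.
\begin{itemize}
\item If $G>0$, or if $\rho<\Lambda$ and $\Phi>0$, then $z$ is interior to $S$ relative to $\overline D\times\overline D$, and the independent coupling will do.
\item If $\rho<\Lambda$ and $\Phi=0$, we apply Lemmas~\ref{l:Phi} and \ref{l:barrier} to a maximal $\Phi_j$.
\item In the remaining case $G=0$. Moreover $|x|,|y|>2$, since otherwise Lemmas~\ref{l:where}(3) and \ref{l:F}(1) would give $\rho<\Lambda$ and $\Phi_0=F_0\ge1/4$. So $\overline D$ coincides with $\Sigma$ near $x$ and near $y$, and we apply Lemma~\ref{l:shell} to a maximal $G_\Pi$.
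\end{itemize}

Lemma~\ref{l:viable} now gives a Markovian coupling with state space $S$. The set $S$ contains the non-empty relatively open set $\{\rho<\Lambda,\ |x'-y'|>2\}$. This proves part (1) of Theorem~\ref{t:main}, with $\epsilon=\min_S|x-y|$.

From points outside $S$, let the particles run independently until the pair hits $S$, and then follow the coupling above. As $S$ is absorbing, the result is a Markovian coupling on all of $\overline D\times\overline D$. The hitting time is almost surely finite because $S$ has interior points.

For part (2), it remains to recall why independent particles started at distinct points do not meet. On any interval $[t_0,t_1]\subset(0,\infty)$ their densities are bounded, and their paths are H\"older continuous of every order less than $1/2$. Take a grid of mesh $\delta$ in this interval. The probability that the particles are within $\delta^{2/5}$ of each other at some grid point is $O(\delta^{2d/5-1})$. This tends to zero because $d\ge3$. \qed

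\section{Refinements and Comments}\label{s:ref}

The shape of the hole enters the proof only through the strict inequalities \eqref{e:push}. The conclusion of Theorem~\ref{t:main} therefore holds for every smooth domain inside $\Sigma$ obtained from $D_R$ by a sufficiently $C^1$-small deformation supported in $\{|x|<2\}$. In particular, the hole need not have any symmetry. On the other hand, Case II of Lemma~\ref{l:shell} uses that the rest of the boundary is exactly round. We do not know whether Conjecture~\ref{c:1} holds for domains with real-analytic boundary.

On manifolds, the switching mechanism already works in dimension two, and for spherical caps we can give the exact threshold. Thus the planar theorem of \cite{BBK} does not extend to curved discs.

\begin{theorem}\label{t:cap}
Let $n\ge2$ and $-1<h<1$. The cap $M=\{x\in S^n:x_*\le h\}$ carries a shy co-adapted coupling of reflected Brownian motions if and only if $h>0$. In that case there is a Markovian coupling under which, for suitable starting points, the distance almost surely stays above a positive constant.
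\end{theorem}

\begin{proof}
The inward normal is $\nu(x)=(hx-e)/\sqrt{1-h^2}$.

\emph{Case I: $h>0$.} Fix $b\in(0,h)$. Let $\mathcal Q$ be the compact set of all $Q\in O(n)$ with $\la Qu,u\ra\le b|u|^2$ for every $u$, and put
\[
\Psi_Q(x,y)=\la Qx',y'\ra-x_*y_*,\qquad \Psi=\max_{Q\in\mathcal Q}\Psi_Q .
\]
On the diagonal, $\Psi\le b$. Suppose that $x'$ and $y'$ make an angle $\varphi$. Let $Q$ turn $x'$ toward $y'$ by the angle $\max(\varphi,\arccos b)$ in a plane containing both, and let it equal $-I$ on the orthogonal complement. Then $Q\in\mathcal Q$, and we obtain
\begin{equation}\label{e:cap}
\Psi(x,y)\ge b|x'||y'|-x_*y_* .
\end{equation}
The concave function $t\mapsto ht+b\sqrt{(1-h^2)(1-t^2)}$ exceeds $b$ at $t=hb$ and at $t=1$. Choose $c>b$ smaller than its minimum on $[hb,1]$, so that $c<1$. The set $S=\{\Psi\ge c\}$ misses the diagonal and contains the antipodal pairs of the equator.

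To see that $S$ is viable, it suffices to consider a point where $\Psi_Q=\Psi=c$. The function $\Psi_Q$ is the cosine of the distance from $(Qx',-x_*)$ to $y$. Let $J$ be the isometry $Q\oplus(-1)$ followed by parallel transport. By \eqref{e:sph}, $\LL_J\Psi_Q=2(n-1)(1-c)>0$, so $\Psi_Q$ is admissible. If $y\in\partial M$, then
\[
\sqrt{1-h^2}\,\la\nabla_y\Psi_Q,\nu(y)\ra=hc+x_* .
\]
This is positive, for otherwise $-x_*\in[hb,1]$ and \eqref{e:cap} would give $\Psi>c$. The same argument applies if $x\in\partial M$. Lemmas~\ref{l:barrier} and \ref{l:viable} complete this case.

\emph{Case II: $h\le0$.} Suppose that a shy coupling exists, and take a viable set $S$ on which $\theta\ge\epsilon>0$. We first prove the following.
\begin{quote}
$(*)$ If $(x_0,y_0)\in S$, $x_1\in M$ and $\theta(x_0,x_1)\le1$, then $(x_1,y_1)\in S$ for some $y_1$ with $\theta(y_0,y_1)\le\theta(x_0,x_1)$.
\end{quote}
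The argument follows \cite[Section 2]{Kendall}. For $\delta\in(0,1/2)$, let $(x,y)$ minimize
\[
W(x,y)=(1+\delta)\theta(x,x_1)+\sqrt{\theta(y,y_0)^2+\delta^2}
\]
over $S$. The minimum is less than $2$. If $x\ne x_1$, then $W$ is smooth near $(x,y)$, and there $|\nabla_xW|-|\nabla_yW|\ge\delta$. The normal derivatives of $W$ are non-positive, because $\la\nu(p),q\ra\ge0$ for $p\in\partial M$ and $q\in M$. So under any co-adapted coupling, near $(x,y)$, the process $W(Z_t)$ has quadratic variation of rate at least $\delta^2$ and drift bounded above. For large $\lambda$, the process $e^{-\lambda W(Z_t)}$ then has strictly positive drift. This is impossible for a coupling which starts at the minimizer and stays in $S$. Hence $x=x_1$ and $\theta(y,y_0)\le(1+\delta)\theta(x_0,x_1)+\delta$. Letting $\delta\to0$ proves $(*)$.

Now we let the Lion play the classical strategy of staying on the Man's radius (\cite{Littlewood}; see \cite{Sgall} for a discrete version). Let $o=-e$ be the center of the cap. Put $s=\min(\epsilon/4,1)$, and define $\eta\in(0,s]$ by $1-\cos\eta=(1-\cos s)^2$. Repeated use of $(*)$ gives a pair $(x_0,y_0)\in S$ with $x_0=o$. Set $y_{-1}=y_0$.

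Assume that $(x_k,y_k)\in S$, that $\theta(y_{k-1},y_k)\le s$, and that $x_k$ lies on the segment from $o$ to $y_{k-1}$, at distance $r=k\eta$ from $o$. Since $\theta(x_k,y_k)\ge4s$, the distances $\beta,\beta'\le\pi/2$ from $o$ to $y_{k-1},y_k$ satisfy $\beta\ge r+3s$ and $\beta'\ge r+2s$. By the law of cosines, the angle $\varphi$ between these two points at $o$ satisfies
\[
\sin\beta\sin\beta'\,(1-\cos\varphi)\le1-\cos s.
\]
Let $x_{k+1}$ be the point of the segment from $o$ to $y_k$ at distance $r+\eta$ from $o$. Since $\sin r\le\sin(\beta-s)\le\cos s\sin\beta$ and $\sin(r+\eta)\le\sin\beta'$,
\[
1-\cos\theta(x_k,x_{k+1})=1-\cos\eta+\sin r\sin(r+\eta)(1-\cos\varphi)\le(1-\cos s)^2+\cos s\,(1-\cos s).
\]
The right side equals $1-\cos s$, so $\theta(x_k,x_{k+1})\le s$, and $(*)$ provides $y_{k+1}$. By induction $k\eta\le\pi/2$ for every $k$, which is absurd.
\end{proof}

\section{Applications}\label{s:app}

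\subsection{The Brownian Lion and the Man}

Combining Theorem~\ref{t:main} with \cite[Theorem 2]{BBK}, we find that for $d\ge2$ there is a smooth bounded contractible arena in $\R^d$ in which the Man can keep his distance if and only if $d\ge3$. In the arena of Theorem~\ref{t:main} he succeeds with probability one, wherever he starts apart from the Lion. On a sphere with a circular fence, Theorem~\ref{t:cap} says that he can succeed precisely when the arena covers more than half of the sphere.

\subsection{Fixed points}

If $T$ is a continuous map of $\overline D$ into itself and $Y_t=T(X_t)$, then the coupling can be shy only if $T$ has no fixed point, because the path of $X$ is dense. By Brouwer's theorem, no coupling of this form is shy in the domain of Theorem~\ref{t:main}. In particular, no coupling given by a rigid motion is shy there. The theorem shows that this fixed point obstruction does not extend from maps to Markovian couplings.

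\end{document}
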